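\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EIG}{\mathrm{EIG}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dkl}{D_\mathrm{KL}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Signal-to-noise bounds on the Expected Information Gain: an elementary proof, one observation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Expected Information Gain (EIG) is a standard criterion in Bayesian experimental design, but it is rarely available in closed form. Doumbouya, Vidard and Zahm recently bounded its increments from above and below by signal-to-noise ratios built from covariance and Fisher information matrices. Their proof rests on the dimensional logarithmic Sobolev inequality and its reverse. In this note, we give a short, self-contained proof of their theorem under the same assumptions. We add one scalar observation at a time, and we match the quantiles of its conditional laws with and without knowledge of the parameter. The Jensen and Cauchy--Schwarz inequalities then give the upper bound, and exchanging the two laws gives the lower bound. The argument uses no Gaussian measure and quotes no functional inequality.
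\end{abstract}

\section{Introduction}

Bayesian experimental design asks which measurements of a random vector $Y$ reveal the most about an unknown parameter $\theta$. If the measurements are $W^\top Y$ for a design matrix $W$, their value is commonly assessed by the Expected Information Gain \cite{lindley}
\[
 \EIG(W)=\E\big[\Dkl(\pi_{\theta|W^\top Y}\,\|\,\pi_\theta)\big],
\]
the average Kullback--Leibler divergence of the posterior from the prior. For jointly Gaussian $(\theta,Y)$, this is the logarithm of a signal-to-noise ratio (SNR). Doumbouya, Vidard and Zahm \cite[Theorem 2.1]{DVZ} showed that, beyond the Gaussian case, the gain from any enlargement of a design lies between two such logarithms.

The proof in \cite{DVZ} compares each conditional law of the new data with a Gaussian measure. It imports the dimensional logarithmic Sobolev inequality and its reverse \cite{BBG,LCLMZ}, and averages them using the concavity of the log-determinant. It then establishes a Schur complement bound for the Fisher information matrix of a marginal, and applies it to a three-block decomposition of the data. As its authors observe, the two imported inequalities are related to the maximum entropy bound and to Efroimovich's inequality. Quoting those instead would shorten the text, but would still leave the main analytic step to a citation. They also point out that, for additive Gaussian noise and an empty initial design, the upper bound appears in \cite[Section 3.1.3]{CKHS}. We know of no other proof of the full theorem.

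In this note, we compare the two conditional laws \emph{with each other}. The bounds telescope, so a single new observation suffices and both laws live on the real line. Each of the two bounds then follows from
\begin{equation}\label{eq:intro}
 h(g)-h(f)\le \frac12\ln\big(\Var(g)\,J(f)\big),
\end{equation}
where $h(f)=-\int f\ln f$ is the entropy and $J(f)=\int (f')^2/f$ is the Fisher information. We prove \eqref{eq:intro} in a few lines, in a form that accepts the score of the \emph{whole} vector $Y$. Hence no Fisher information of a marginal is ever computed. Apart from basic integration and linear algebra, the only tools are the scalar Jensen and Cauchy--Schwarz inequalities.

Inequality \eqref{eq:intro} is not new: it is the sum of Stam's inequality \cite{stam} and Shannon's maximum entropy bound. Our proof of it is a quantile version of the mass transport method of Cordero-Erausquin \cite{CE}; see \cite{CNV,AGK} for comparisons between two arbitrary densities and \cite{LYZ} for Stam's inequality on the line. Rioul \cite{rioul} likewise obtains the entropy power inequality and its reverse from a single transport comparison. To avoid differentiating the transport map, we use the density-quantile function of Parzen \cite{parzen} (see also \cite[Section 4]{BCG}) and the Fubini argument behind Hoeffding's covariance identity. Our treatment of the score is a one-directional form of the data processing inequality for Fisher information \cite{zamir}. The chain rule and the regression bound \eqref{eq:variance} are used as in \cite{DVZ}. Our contribution is the reduction of the theorem to one scalar comparison, and the short complete proof that results.

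Section \ref{sec:main} states the theorem, and Section \ref{sec:conclusion} concludes. Appendix \ref{sec:scores} fixes notation, Appendix \ref{sec:scalar} proves the scalar inequality, and Appendix \ref{sec:proof} deduces the theorem.

\section{Problem statement and main results}\label{sec:main}

The parameter $\theta$ takes values in $\R^d$ and the data $Y$ in $\R^p$. A \emph{design} is a matrix $W$ with $p$ rows and linearly independent columns. We write $|A|$ for the determinant of a matrix $A$ and, for symmetric $\Sigma\succ0$,
\[
 \Sigma[W]=\Sigma-\Sigma W(W^\top\Sigma W)^{-1}W^\top\Sigma .
\]
The empty design is allowed, with $\EIG(\emptyset)=0$, $\Sigma[\emptyset]=\Sigma$ and empty determinants equal to $1$. The smoothness assumed in \cite{DVZ} is needed only to first order, and the density may vanish.

\begin{theorem}[Main result of \cite{DVZ}]\label{th:main}
Suppose that $(\theta,Y)$ has a $C^1$ density and that $\E[\|Y\|^2]<\infty$. Put $\Sigma_Y=\Cov(Y)$ and $\Sigma_{Y|\theta}=\E[\Cov(Y|\theta)]$. Suppose that the scores $\rho_\emptyset=\nabla_y\ln\pi_Y(Y)$ and $\rho_\theta=\nabla_y\ln\pi_{Y|\theta}(Y|\theta)$ satisfy
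\[
 \E[\rho_\emptyset\rho_\emptyset^\top]\preceq\Sigma_\mathrm{signal}^{-1}
 \qquad\text{and}\qquad
 \E[\rho_\theta\rho_\theta^\top]\preceq\Sigma_\mathrm{noise}^{-1}
\]
for some symmetric positive definite $\Sigma_\mathrm{signal}$ and $\Sigma_\mathrm{noise}$. Then every design $[W,W_\mathrm{new}]$ satisfies
\begin{align}
 \EIG([W,W_\mathrm{new}])&\ge\EIG(W)+\frac12\ln\frac{|W_\mathrm{new}^\top\Sigma_\mathrm{signal}[W]W_\mathrm{new}|}{|W_\mathrm{new}^\top\Sigma_{Y|\theta}[W]W_\mathrm{new}|},\label{eq:lower}\\
 \EIG([W,W_\mathrm{new}])&\le\EIG(W)+\frac12\ln\frac{|W_\mathrm{new}^\top\Sigma_{Y}[W]W_\mathrm{new}|}{|W_\mathrm{new}^\top\Sigma_\mathrm{noise}[W]W_\mathrm{new}|}.\label{eq:upper}
\end{align}
\end{theorem}

\begin{proof}
The proof is given in Appendix \ref{sec:proof}.
\end{proof}

It is useful to restate the theorem in terms of the two gaps
\[
 \delta_-(W)=\EIG(W)-\frac12\ln\frac{|W^\top\Sigma_\mathrm{signal}W|}{|W^\top\Sigma_{Y|\theta}W|},
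 \qquad
 \delta_+(W)=\frac12\ln\frac{|W^\top\Sigma_YW|}{|W^\top\Sigma_\mathrm{noise}W|}-\EIG(W).
\]
By the block determinant formula
\begin{equation}\label{eq:block}
 \big|[W,W_\mathrm{new}]^\top\Sigma\,[W,W_\mathrm{new}]\big|
 =|W^\top\Sigma W|\;|W_\mathrm{new}^\top\Sigma[W]W_\mathrm{new}|,
\end{equation}
the bounds \eqref{eq:lower}--\eqref{eq:upper} say exactly that \emph{appending columns to a design never decreases $\delta_-$ or $\delta_+$}. The two corollaries drawn from the theorem in \cite{DVZ} then take the following form.

\begin{corollary}[Incremental and conservative bounds]
In the setting of Theorem \ref{th:main}, every design $W$ satisfies $0\le\delta_\pm(W)\le\delta_\pm(I_p)$.
\end{corollary}

\begin{proof}
Enlarge $\emptyset$ to $W$, and then $W$ to an invertible matrix. Each gap vanishes at $\emptyset$ and takes the same value at all invertible matrices.
\end{proof}

\begin{remark}[Analytic content of the theorem]
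Take $d=p=1$ and $Y=\theta+\varepsilon$, where $\theta\sim\mathcal N(0,s^2)$ and $\varepsilon$ is independent of $\theta$, with a smooth density $f$ of finite variance and Fisher information. Since $h(\pi_Y)\ge h(\pi_\theta)$, the bound \eqref{eq:upper} gives
\[
 \tfrac12\ln(2\pi e s^2)-h(f)\le\EIG(1)\le\tfrac12\ln\big((s^2+\Var(f))J(f)\big).
\]
Letting $s\to\infty$ yields Stam's inequality $h(f)\ge\frac12\ln(2\pi e/J(f))$, a form of the Gaussian logarithmic Sobolev inequality. Any proof of the theorem must therefore contain or cite a step of this strength. Here that step is Lemma \ref{lem:scalar}, which is proved in full.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The SNR bounds of \cite{DVZ} express the monotonicity of two gaps, which can be checked one observation at a time. For one observation, the lower and upper bounds are the same scalar inequality with its two densities exchanged. Comparing these densities directly removes the Gaussian reference measure, both logarithmic Sobolev inequalities, the matrix Jensen inequality and the block calculus of Fisher information matrices.

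\appendix

\section{Notation and basic properties of the scores}\label{sec:scores}

To treat both bounds together, let $Z$ stand for either $\theta$ or $\emptyset$ (no conditioning), and set
\[
 (C_\emptyset,D_\emptyset)=(\Sigma_Y,\Sigma_\mathrm{signal}),
 \qquad
 (C_\theta,D_\theta)=(\Sigma_{Y|\theta},\Sigma_\mathrm{noise}).
\]
Thus $C_Z=\E[\Cov(Y|Z)]$ and $\E[\rho_Z\rho_Z^\top]\preceq D_Z^{-1}$. We have $C_Z\succ0$ because $Y$ has a density given $Z$. Viewing $\rho_Z$ as a function of $(Z,Y)$, set to zero where $\pi_{Z,Y}$ vanishes, we have
\begin{equation}\label{eq:gradient}
 \nabla_y\pi_{Z,Y}=\rho_Z\,\pi_{Z,Y}\in L^1 .
\end{equation}
For $Z=\theta$, this holds because a nonnegative $C^1$ function has zero gradient at its zeros and $\E\|\rho_\theta\|<\infty$. By Fubini's theorem, $\pi_Y$ then has the integrable weak gradient $\int\rho_\theta\,\pi_{\theta,Y}\,\d\theta$, which vanishes wherever $\pi_Y$ does. This gives \eqref{eq:gradient} for $Z=\emptyset$, and also gives a meaning to $\rho_\emptyset$ if the marginal $\pi_Y$ fails to be $C^1$.

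\section{A scalar entropy inequality}\label{sec:scalar}

The following lemma reduces to \eqref{eq:intro} when $S=(f'/f)(X)$. In our application, $S$ will also depend on the unobserved data.

\begin{lemma}\label{lem:scalar}
Let $X$ and $S$ be real random variables such that $\E[S^2]<\infty$ and
\[
 f(x)=\E[S\,\one_{X\le x}]
\]
is a density of $X$. Let $g$ be any probability density on $\R$ with finite variance. If $f\ln f$ and $g\ln g$ are integrable, then
\[
 h(g)-h(f)\le\frac12\ln\Var(g)+\frac12\ln\E[S^2].
\]
\end{lemma}

\begin{proof}
Since $f$ is integrable, $\E[S]=\lim_{x\to\infty}f(x)=0$. Let $F$ and $G$ be the distribution functions of $f$ and $g$. They are continuous, so $V=F(X)$ is uniform on $(0,1)$, and the matching quantile $X^*=\min\{t:G(t)\ge V\}$ has density $g$ and satisfies
\[
 G(X^*)=V,\qquad X^*\le t\iff V\le G(t).
\]
Put $k(u)=\E[S\,\one_{V\le u}]$. The events $\{X\le x\}\subseteq\{V\le F(x)\}$ both have probability $F(x)$, so $k(F(x))=f(x)$. As $F$ takes every value in $(0,1)$ and $k(0)=k(1)=0$, we have $k\ge0$ on $[0,1]$. Moreover $f(X)=k(V)=k(G(X^*))$, so Jensen's inequality gives
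\[
 h(g)-h(f)=\E\left[\ln\frac{k(G(X^*))}{g(X^*)}\right]\le\ln\int_\R k(G(t))\,\d t .
\]
Let $c=\E[X^*]$. Using $k(G(t))=\E[S\,\one_{X^*\le t}]$ and $\E[S]=0$, we obtain
\[
 \int_\R k(G(t))\,\d t
 =\int_\R\E\big[S(\one_{X^*\le t}-\one_{c\le t})\big]\,\d t
 =\E[S(c-X^*)]
 \le\sqrt{\E[S^2]\Var(g)} .
\]
The last step is the Cauchy--Schwarz inequality. It also shows that $\E|S(c-X^*)|<\infty$, which justifies the exchange of integrals.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

By \eqref{eq:block}, both bounds telescope when columns are appended one after another. We may therefore assume that $W_\mathrm{new}=w$ is a single column. Let $U=W^\top Y$ be the old data and $X=w^\top Y$ the new observation. For $Z\in\{\emptyset,\theta\}$, let $f_Z$ be the conditional density of $X$ given $(U,Z)$.

For $\Sigma\succ0$, the Gram--Schmidt residual $r=w-W(W^\top\Sigma W)^{-1}W^\top\Sigma w$ is nonzero and satisfies
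\begin{equation}\label{eq:residual}
 W^\top\Sigma r=0,\qquad r^\top\Sigma r=w^\top\Sigma r=w^\top\Sigma[W]w>0 .
\end{equation}
It supplies the two quantities needed in Lemma \ref{lem:scalar}.

\paragraph{The variance.}
Take $\Sigma=C_Z$ in \eqref{eq:residual}. Since $X-r^\top Y$ is a function of $U$, the law of total variance gives
\begin{equation}\label{eq:variance}
 \E[\Var(f_Z)]=\E[\Var(r^\top Y|U,Z)]\le\E[\Var(r^\top Y|Z)]=w^\top C_Z[W]w .
\end{equation}

\paragraph{The score.}
Now take $\Sigma=D_Z$ in \eqref{eq:residual}, and put $v=D_Zr/(r^\top D_Zr)$ and $S_Z=v^\top\rho_Z$. Then $W^\top v=0$, $w^\top v=1$ and
\begin{equation}\label{eq:score}
 \E[S_Z^2]\le v^\top D_Z^{-1}v=\frac{1}{w^\top D_Z[W]w}.
\end{equation}
Complete the columns of $W$ to a basis $[W,W_\perp]$ of the hyperplane $v^\perp$. In the linear coordinates $(u,x,y_\perp)=(W^\top y,w^\top y,W_\perp^\top y)$, moving $y$ along $v$ changes only $x$, at unit speed, so $\partial_x=v^\top\nabla_y$. By \eqref{eq:gradient}, the density $q$ of $(Z,Y)$ in these coordinates satisfies $\partial_xq=S_Z\,q$. Both $q$ and $\partial_xq$ are integrable, so $q=\int_{-\infty}^xS_Z\,q\,\d x'$ almost everywhere. Integrating over $y_\perp$ and dividing by the density of $(U,Z)$ yields
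\begin{equation}\label{eq:representation}
 f_Z(x)=\E[S_Z\,\one_{X\le x}\mid U,Z].
\end{equation}
The right-hand side is continuous in $x$, and we take it as our version of $f_Z$.

\paragraph{The information gain.}
By \eqref{eq:representation}, $\E[f_Z(X)]\le\E|S_Z|$. The inequality $|\ln a|\le a+|x|+e^{-|x|}/a$, valid for all $a>0$ and $x\in\R$, therefore gives
\[
 \E|\ln f_Z(X)|\le\E|S_Z|+\E|X|+2<\infty .
\]
So $f_Z\ln f_Z$ is almost surely integrable, and $h(f_Z)$ has a finite mean. By Bayes' rule, $\EIG(W)=\E[\ln(\pi_{U|\theta}/\pi_U)]$. Appending $w$ multiplies this ratio by $f_\theta(X)/f_\emptyset(X)$, hence
\begin{equation}\label{eq:chain}
 \EIG([W,w])=\EIG(W)+\E[h(f_\emptyset)-h(f_\theta)].
\end{equation}
In particular, the EIG of every design is finite, by induction on the number of columns.

\paragraph{Proof of \eqref{eq:lower} and \eqref{eq:upper}.}
Let $\{Z,Z'\}=\{\emptyset,\theta\}$. For almost every value of $(U,\theta)$, identity \eqref{eq:representation} lets us apply Lemma \ref{lem:scalar} to the conditional law of $(X,S_Z)$ given $(U,Z)$, with $g=f_{Z'}$. This gives
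\[
 h(f_{Z'})-h(f_Z)\le\frac12\ln\Var(f_{Z'})+\frac12\ln\E[S_Z^2\mid U,Z].
\]
Take expectations, apply Jensen's inequality to each logarithm, and use \eqref{eq:variance} and \eqref{eq:score}:
\[
 \E[h(f_{Z'})-h(f_Z)]\le\frac12\ln\frac{w^\top C_{Z'}[W]w}{w^\top D_Z[W]w}.
\]
By \eqref{eq:chain}, this is \eqref{eq:lower} for $(Z,Z')=(\emptyset,\theta)$ and \eqref{eq:upper} for $(Z,Z')=(\theta,\emptyset)$. \qed

\end{document}
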